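\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\pdim}{p.dim}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\modd}{mod}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

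\title[A Short Proof of Sen's Theorem]{A Short Proof of Sen's Theorem on Higher Auslander Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $n$-cluster tilting module over an algebra of global dimension $n$. Sen proved that the endomorphism algebra of $G\oplus G[n]\oplus\cdots\oplus G[kn]$ in the derived category is a higher Auslander algebra of global dimension $(n+2)k+n+1$. We give a short proof, valid over any field, which uses no $(n+2)$-angles, no $n$-exact sequences and no higher Auslander--Reiten translation. The global dimension is bounded by the classical estimate for triangular matrix rings, which is sharp here. The dominant dimension is read off from one injective coresolution of $G$. The same estimate also recovers the associated $d$-representation finite algebras.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnotetext{Keywords: higher Auslander algebra; cluster tilting module; triangular matrix algebra; derived category. MSC 2020: 16E10, 16E35, 16G20.}}

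\tableofcontents

\section{Introduction}

A finite dimensional algebra $R$ over a field $\KK$ is a \emph{higher Auslander algebra} if
\[
\gldim R\leq d+1\leq\domdim R
\]
for some $d\geq1$. By O.~Iyama's correspondence \cite{Iya07b}, these are the endomorphism algebras of $d$-cluster tilting modules. In \cite{Sen23}, E.~Sen found infinite families of them inside derived categories. The purpose of this note is to prove his theorem directly from the definitions.

Throughout, $n\geq1$ and $A$ is a non-semisimple finite dimensional $\KK$-algebra which is $n$-representation finite and $n$-hereditary. This means that $\gldim A\leq n$ and that $A$ has an $n$-cluster tilting module $G$. We take $A$ and $G$ to be basic.

\begin{definition}
For $k\geq0$, we set in $D^b(\modd A)$
\[
\cP=G\oplus G[n]\oplus\cdots\oplus G[kn],\qquad \cM^k=\add\cP,\qquad \Gamma^k=\End(\cP).
\]
We write $\cM[n\ZZ]$ for the additive closure of all $G[jn]$, $j\in\ZZ$.
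\end{definition}

A semisimple $A$ has to be excluded from the dimension formulas below, since $\Gamma^k$ is then semisimple. For $n=1$ we have $\add G=\modd A$, and $\cM^k$ is denoted by $\cS^k$.

\begin{theorem}[{\cite[Theorem 1.2]{Sen23}}]\label{thm dynkin}
Let $A=\KK Q$ for a Dynkin quiver $Q\neq\mathbb A_1$. Then $\Gamma^k$ is a higher Auslander algebra with $\gldim\Gamma^k=3k+2$, and its quiver is opposite to the Auslander--Reiten quiver of $\cS^k$.
\end{theorem}

This is contained in the case $n=1$ of the main theorem.

\begin{theorem}[{\cite[Theorem 1.4]{Sen23}}]\label{thm main}
For every $k\geq0$,
\[
\gldim\Gamma^k=(n+2)k+n+1=\domdim\Gamma^k .
\]
The quiver of $\Gamma^k$ is opposite to the Auslander--Reiten quiver of $\cM^k$, which is a full subquiver of that of $\cM[n\ZZ]$.
\end{theorem}

The proof in \cite{Sen23} rests on the facts that $\cM[n\ZZ]$ is $n$-cluster tilting in the derived category \cite{Iya11} and is $(n+2)$-angulated \cite{GKO13}. It bounds the global dimension by a case analysis of projective presentations, which are completed to $n$-exact sequences \cite{Jas16} and $(n+2)$-angles. For the dominant dimension it uses Iyama's long exact sequence \cite[Lemma 3.5]{Iya11} and the translation $\tau_n$. Later, P.~J{\o}rgensen and Sen \cite[Theorem C]{JS25} proved the categorical counterpart, that $\cM^k$ is $((n+2)k+n)$-abelian. They work in a more general setting, again with $(n+2)$-angles. A.~Chan, O.~Iyama and R.~Marczinzik \cite{CIM17,CIM26} obtained closely related results for replicated algebras, but $\Gamma^k$ is not always of that form (Remark \ref{rem replicated}).

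Our proof has three steps.
\begin{enumerate}
\item Negative extensions vanish, so $\Gamma^k$ is a triangular matrix algebra with $k+1$ diagonal blocks $\End_A(G)$. This alone gives the sharp upper bound on the global dimension.
\item Splitting one complex of projective $A$-modules shows, by Serre duality, that all shifted summands of $\cP$ give injective $\Gamma^k$-modules.
\item The shifts of an injective coresolution of $G$ join into a periodic sequence. By periodicity, its exactness under $\Hom(\cP,-)$ amounts to the vanishing of $\Ext^i_A(G,G)$ for $0<i<n$.
\end{enumerate}
The sequence in (3) and the idea of using Serre duality are Sen's. The estimate in (1) is classical, and its version for replicated algebras is due to Assem and Iwanaga \cite{AI87}. Our contribution is to observe that this estimate replaces the whole analysis of presentations, and that (2) and (3) need no higher Auslander--Reiten theory. Beyond elementary homological algebra, the proof of Theorem \ref{thm main} quotes only Serre duality in $D^b(\modd A)$.

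Combined with Iyama's correspondence, the argument also gives Sen's application.

\begin{theorem}[{\cite[Theorem 1.6]{Sen23}}]\label{thm sigma}
Let $k\geq1$ and $d=(n+2)k+n$. Let $\cQ$ be the sum of the indecomposable projective-injective $\Gamma^k$-modules, and let $\Sigma^k=\End_{\Gamma^k}(\cQ)$. Then
\[
\Sigma^k\cong\End\bigl(G\oplus G[n]\oplus\cdots\oplus G[(k-1)n]\oplus A[kn]\bigr).
\]
This algebra has global dimension $d$, and its only $d$-cluster tilting subcategory is $\add(\Sigma^k\oplus D\Sigma^k)=\add(D\Sigma^k\oplus\tau_dD\Sigma^k)$.
\end{theorem}

Section \ref{sec prelim} fixes notation and proves two standard lemmas. Theorems \ref{thm dynkin} and \ref{thm main} are proved together in Section \ref{sec main}, and Theorem \ref{thm sigma} in Section \ref{sec sigma}. We end with a remark and an example.

\section{Preliminaries}\label{sec prelim}

\subsection{Derived Category for the $n$-Representation Finite Case}
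All modules are finitely generated, and $D=\Hom_\KK(-,\KK)$. That $G$ is \emph{$n$-cluster tilting} means
\begin{equation}\label{eq ct}
\begin{aligned}
\add G&=\{X\in\modd A\mid\Ext^i_A(G,X)=0\text{ for }0<i<n\}\\
&=\{X\in\modd A\mid\Ext^i_A(X,G)=0\text{ for }0<i<n\}.
\end{aligned}
\end{equation}
In particular, $A$ and $DA$ lie in $\add G$.

Without a subscript, $\Hom$ and $\End$ refer to $D^b(\modd A)$. For modules $X,Y$ we have $\Hom(X,Y[i])=\Ext^i_A(X,Y)$, which is zero if $i<0$ or $i>n$.

The Nakayama functor $\nu=D\Hom_A(-,A)$ is an equivalence from projective to injective $A$-modules. Applied termwise to bounded complexes of projectives, it gives a triangle autoequivalence of $D^b(\modd A)$ with $\nu A=DA$. Serre duality \cite[I.4.6]{Hap88} is the natural isomorphism
\begin{equation}\label{eq serre}
\Hom(X,\nu Z)\cong D\Hom(Z,X).
\end{equation}

Over endomorphism algebras we use right modules. The functor
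\[
F=\Hom(\cP,-)\colon D^b(\modd A)\longrightarrow\modd\Gamma^k
\]
restricts to an equivalence from $\cM^k$ to the projective modules. By \eqref{eq serre}, $F\nu\cP\cong D\Gamma^k$. Hence $F$ sends the objects of $\nu\cM^k$ to injective modules.

\subsection{Global \& Dominant Dimensions}
An algebra $R$ satisfies $\domdim R\geq t$ if the first $t$ terms of the minimal injective coresolution of $R$ are projective. Equivalently, there is an exact sequence $0\to R\to J^0\to\cdots\to J^{t-1}$ with all $J^i$ projective-injective.

The next two lemmas are well known. For the first see \cite{Iya07b}, and for the second see \cite[Corollary 4.21]{FGR75} or \cite[III.2]{ARS95}. We include their proofs for completeness.

\begin{lemma}\label{lem block}
$\gldim\End_A(G)\leq n+1$.
\end{lemma}

\begin{proof}
A projective resolution over $\End_A(G)$ has the form $\Hom_A(G,G_\bullet)$ for a complex $\cdots\to G_1\to G_0$ in $\add G$. For $i\geq1$ let $K_i=\ker(G_i\to G_{i-1})$. Then $\Hom_A(G,G_{i+1})\to\Hom_A(G,K_i)$ is onto. As $A\in\add G$, the sequences $0\to K_{i+1}\to G_{i+1}\to K_i\to0$ are exact. For $0<s<n$, their long exact sequences give
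\[
\Ext^s_A(G,K_n)\cong\cdots\cong\Ext^1_A(G,K_{n-s+1})=0 .
\]
So $K_n\in\add G$ by \eqref{eq ct}, and the $(n+1)$-st syzygy $\Hom_A(G,K_n)$ is projective.
\end{proof}

\begin{lemma}\label{lem triangular}
Let $R$ be a finite dimensional algebra, $e\in R$ an idempotent and $f=1-e$. If $fRe=0$, then
\[
\gldim R\leq\gldim eRe+\gldim fRf+1 .
\]
\end{lemma}

\begin{proof}
We may assume that $a=\gldim eRe$ is finite. Since $Re=eRe$ and $(\rad R)e=\rad(eRe)$, the exact functor $N\mapsto Ne$ preserves minimal projective resolutions. Thus $(\Omega^{a+1}N)e=0$ for every $R$-module $N$, that is, $\Omega^{a+1}N$ is a module over $R/ReR\cong fRf$. Projective modules over this quotient are projective over $R$, because $ReR=eR$. Hence $\pdim_R\Omega^{a+1}N\leq\gldim fRf$.
\end{proof}

\section{Endomorphism Algebra of the Category $\cM^k$}\label{sec main}

Put $d=(n+2)k+n$. We begin with the global dimension.

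\begin{proposition}\label{prop gldim}
$\gldim\Gamma^k\leq d+1$.
\end{proposition}

\begin{proof}
The case $k=0$ is Lemma \ref{lem block}. For $k\geq1$, let $e\in\Gamma^k$ be the projection onto $G[kn]$ and $f=1-e$. Then $f\Gamma^ke=\bigoplus_{0\leq j<k}\Hom(G[kn],G[jn])=0$, while $e\Gamma^ke\cong\End_A(G)$ and $f\Gamma^kf=\Gamma^{k-1}$. Lemmas \ref{lem block} and \ref{lem triangular} give $\gldim\Gamma^k\leq\gldim\Gamma^{k-1}+n+2$, and we conclude by induction.
\end{proof}

For the dominant dimension, fix an injective coresolution
\[
0\to G\to I^0\to\cdots\to I^n\to0 .
\]
In the derived category, $G$ is isomorphic to the complex $I^\bullet=(I^0\to\cdots\to I^n)$.

\begin{proposition}\label{prop injective}
There are a module $Y\in\add G$ and a projective $A$-module $P$ such that
\begin{equation}\label{eq split}
G[n]\cong\nu\bigl(Y\oplus P[n]\bigr).
\end{equation}
Consequently, the $\Gamma^k$-modules $F(G[jn])$ for $1\leq j\leq k$, and $F(I^i[jn])$ for $0\leq j\leq k$, are projective-injective.
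\end{proposition}

\begin{proof}
Write $G[n]\cong I^\bullet[n]\cong\nu L$, where $L=(L^{-n}\to\cdots\to L^0)$ is a complex of projective modules. Let $0<i<n$. Since $\nu$ is an equivalence satisfying \eqref{eq serre}, we obtain from \eqref{eq ct}
\begin{align}
H^{-i}(L)=\Hom(A[i],L)&\cong\Hom(DA[i],G[n])=0,\label{eq van1}\\
D\Hom(L,G[i])&\cong\Hom(G[i],G[n])=0.\label{eq van2}
\end{align}
Put $Y=H^0(L)$ and $P=H^{-n}(L)$. By \eqref{eq van1}, the sequence
\[
0\to P\to L^{-n}\to\cdots\to L^0\to Y\to0
\]
is exact. As $\pdim Y\leq n$, the image of $L^{-n}\to L^{1-n}$ is projective. So $P$ splits off $L^{-n}$, and $L$ is the direct sum of $P[n]$ and a projective resolution of $Y$. Now \eqref{eq van2} and \eqref{eq ct} give $Y\in\add G$. This proves \eqref{eq split}.

For $1\leq j\leq k$, it follows that $G[jn]\cong\nu(Y[(j-1)n]\oplus P[jn])$ lies in $\nu\cM^k$. For $0\leq j\leq k$, so does $I^i[jn]\in\add\nu(A[jn])$. All these objects also lie in $\cM^k$, so their images under $F$ are both injective and projective.
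\end{proof}

The inclusion of the last term of $I^\bullet$ defines a morphism $\delta\colon I^n\to I^\bullet[n]\cong G[n]$. Using all shifts by multiples of $n$, we get a sequence
\begin{equation}\label{eq periodic}
\cdots\to I^n[-n]\to G\to I^0\to\cdots\to I^n\xrightarrow{\ \delta\ }G[n]\to I^0[n]\to\cdots
\end{equation}
which is infinite in both directions and is carried to itself by $[n]$.

\begin{lemma}\label{lem exact}
The functor $F$ takes \eqref{eq periodic} to an exact sequence.
\end{lemma}

\begin{proof}
Since $F=\bigoplus_{j=0}^k\Hom(G[jn],-)$, by periodicity it suffices to treat $\Hom(G,-)$. This functor vanishes on $I^i[jn]$ for $j\neq0$ and on $G[jn]$ for $j\neq0,1$. What remains is
\[
0\to\Hom_A(G,G)\to\Hom_A(G,I^0)\to\cdots\to\Hom_A(G,I^n)\to\Ext^n_A(G,G)\to0,
\]
where the map induced by $\delta$ sends a cocycle to its class. This sequence is exact because $\Hom_A(G,I^\bullet)$ computes the groups $\Ext^i_A(G,G)$, which vanish for $0<i<n$.
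\end{proof}

\begin{proof}[Proof of Theorems \ref{thm dynkin} and \ref{thm main}]
As $F(I^n[-n])=0$, Lemma \ref{lem exact} gives an exact sequence
\begin{equation}\label{eq cores}
0\to FG\to FI^0\to\cdots\to FI^n\to F(G[n])\to\cdots\to F(I^n[kn]).
\end{equation}
It has $(n+1)+k(n+2)=d+1$ terms after $FG$. By Proposition \ref{prop injective} they are projective-injective, and so is the complement $\bigoplus_{j=1}^kF(G[jn])$ of $FG$ in $\Gamma^k$. Together with Proposition \ref{prop gldim}, this yields
\[
\gldim\Gamma^k\leq d+1\leq\domdim\Gamma^k .
\]

Suppose that one of the inequalities is strict. Then the minimal injective coresolution of $\Gamma^k$ is finite and has only projective terms, so it splits. Hence $FG$ is injective and $FG\to FI^0$ splits. Since $F$ is fully faithful on $\cM^k$, the module $G$ is injective. Thus $A$ is self-injective of finite global dimension, hence semisimple, a contradiction.

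It remains to compare the quivers, which are understood as valued quivers if $\KK$ is not algebraically closed. Let $X,Y\in\cM^k$ be indecomposable. The arrows $X\to Y$ of the Auslander--Reiten quiver of $\cM^k$ are given by $\Irr(X,Y)=\rad(X,Y)/\rad^2(X,Y)$. The equivalence $F$ identifies this space with the $X$-component of $\rad FY/\rad^2FY$, which gives the arrows $Y\to X$ of the quiver of $\Gamma^k$. Finally, a nonzero composite $X\to Z\to Y$ with $Z\in\add G[jn]$ forces $0\leq j\leq k$, as negative extensions vanish. So $\Irr(X,Y)$ is the same in $\cM^k$ and in $\cM[n\ZZ]$.

This proves Theorem \ref{thm main}. For Theorem \ref{thm dynkin}, take $n=1$ and let $G$ be the sum of the indecomposable $\KK Q$-modules.
\end{proof}

\section{$\Sigma^k$ is $d$-Representation Finite}\label{sec sigma}

In this section only, we use two results of Iyama.
\begin{enumerate}
\item[(a)] Let $\gldim R\leq d+1\leq\domdim R$ with $d\geq1$, and let $e$ be an idempotent such that $D(Re)$ is an additive generator of the projective-injective $R$-modules. Then $Re$ is a $d$-cluster tilting $eRe$-module \cite{Iya07b}.
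\item[(b)] In a $d$-cluster tilting subcategory, $\tau_d=\tau\Omega^{d-1}$ is a bijection from the non-projective to the non-injective indecomposables, up to isomorphism \cite{Iya07a}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm sigma}]
Write $\Sigma=\Sigma^k$ and consider the following summands of $\cP$:
\[
T=G\oplus\cdots\oplus G[(k-1)n]\oplus A[kn],\qquad U=DA\oplus G[n]\oplus\cdots\oplus G[kn].
\]
By \eqref{eq split}, $U\in\add\nu T$. The two objects are basic and have equally many indecomposable summands, so $U\cong\nu T$. In particular $FU$ is projective-injective. If $X\in\add G$ and $FX$ is injective, then $F$ takes the injective envelope of $X$ to a split monomorphism, so $X\in\add DA$. Therefore $\cQ\cong FU$ and
\[
\Sigma\cong\End(U)\cong\End(T)=e\Gamma^ke,
\]
where $e$ is the projection onto $T$.

We have $D(\Gamma^ke)=D\Hom(T,\cP)\cong F\nu T\cong\cQ$. By (a), the $\Sigma$-module $\Hom(T,\cP)$ is $d$-cluster tilting. Since $k\geq1$, we have $\add\cP=\add(T\oplus\nu T)$, and \eqref{eq serre} gives
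\[
\add\Hom(T,\cP)=\add(\Sigma\oplus D\Sigma).
\]
Every $d$-cluster tilting subcategory contains this one, and hence equals it. Its non-projective indecomposables are injective, so by (b) it is $\add(D\Sigma\oplus\tau_dD\Sigma)$.

The algebra $\End(T)$ is triangular with diagonal blocks $\Gamma^{k-1}$ and $\End_A(A)$. By Lemma \ref{lem triangular},
\[
g:=\gldim\Sigma\leq\gldim\Gamma^{k-1}+n+1=d .
\]
As $A$ is not semisimple, $g\geq1$. Since $g$ is finite, $\pdim D\Sigma=g$ and so $\Ext^g_\Sigma(D\Sigma,\Sigma)\neq0$. But $\Sigma\oplus D\Sigma$ is $d$-cluster tilting, which forces $g=d$.
\end{proof}

\section{Final Remarks \& Examples}

\begin{remark}\label{rem replicated}
For $m\geq1$, the $m$-th replicated algebra of an algebra with $r$ simple modules has $(m+1)r$ indecomposable projectives, of which $r$ are not injective \cite[Section 2]{CIM26}. For $Q=\mathbb A_4$, the algebra $\Gamma^1$ has $20$ indecomposable projectives, of which $6$ are not injective. As $6$ does not divide $20$, it is not a replicated algebra.
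\end{remark}

\begin{example}
Let $Q=\mathbb A_2$. The indecomposables of the derived category form a chain $\cdots\to Z_0\to Z_1\to Z_2\to\cdots$ in which consecutive arrows compose to zero. Here $Z_0,Z_1,Z_2$ are the modules and $Z_{i+3}=Z_i[1]$. So $\Gamma^k$ is the linear Nakayama algebra with $3k+3$ simple modules and radical square zero. The summand of \eqref{eq cores} belonging to the non-injective module $Z_0$ is
\[
0\to FZ_0\to FZ_1\to\cdots\to FZ_{3k+2}.
\]

We have not treated the uniqueness statements \cite[Theorems 1.3, 1.5, 1.7]{Sen23}. This example shows that the first of them needs an additional hypothesis. The convex subcategory $\add(Z_0\oplus Z_1\oplus Z_2\oplus Z_3)$ lies strictly between $\cS^0$ and $\cS^1$, yet its endomorphism algebra has global and dominant dimension $3$.
\end{example}

\end{document}
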